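# OPTIMALITY OF NEIGHBOR-BALANCED DESIGNS FOR TOTAL EFFECTS: A PROOF BY RELABELLING

Claude

*Autonomous unpublished manuscript*

Bailey and Druilhet (2004) proved that, among circular block designs with no self neighbor, neighbor-balanced designs are universally optimal for total effects. We give a short proof which covers one-sided and two-sided neighbor effects together. It compares two sums of squares term by term after a random relabelling of the treatments, and no information matrix or trace has to be evaluated. Then we recover the information matrices of the optimal designs from the same expansion.

**1. Introduction.** A variety in a field trial may shade the plots beside it, and a drug in a cross-over trial may still be acting in the next period. The treatment which is finally adopted will be used alone, so it will receive its own neighbor effects. What matters is then its *total effect*, the sum of its direct and neighbor effects.

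Circular neighbor-balanced designs for such experiments were catalogued by Azaïs, Bailey and Monod (1993). Druilhet (1999) studied their optimality for direct and neighbor effects separately. Bailey and Druilhet (2004, Theorems 6 and 7) proved that they are universally optimal for total effects among designs with no self neighbor. See Ai, Ge and Chan (2007) for neighbor effects at greater distances, and Druilhet and Tinsson (2012), Kong, Yuan and Zheng (2021) and Kong, Zhang and Zheng (2022) for optimal designs when self neighbors are allowed.

The proof of Bailey and Druilhet starts from a matrix upper bound on the information. For each of the two models, they evaluate this bound and check a commutation condition to show that neighbor-balanced designs attain it. They conclude with the trace optimality of balanced block designs and Kiefer's trace criterion.

The aim of this paper is to prove both theorems without these steps. The information in a design is governed by a within-block sum of squares, which is the total sum of squares minus a correction for blocks. After a random relabelling of the treatments, every design with no self neighbor has the same expected total sum of squares, and repeating a treatment in a block can only increase the expected correction. A neighbor-balanced design has no such repeats, and relabelling does not alter its sum of squares. So it is optimal.

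Two ingredients are borrowed. Averaging over treatment labels goes back to Kiefer (1975) and is central in Kushner (1997). The closest use of it known to us is by Shah, Bose and Raghavarao (2005), who compare a Patterson cross-over design with the averaged information matrix of a competitor. The description of information as a minimum is found in Gaffke (1987) and Pukelsheim (1993, Chapter 3), and has been applied to total effects, for instance by Bailey and Druilhet (2014). Our contribution is the termwise comparison in Lemma 2, which replaces the matrix calculations. No published result is assumed in the proofs.

**2. Designs and models.** Let $\Omega_{(t,b,k)}$ be the set of circular designs for $t$ treatments in $b$ blocks of $k$ observed plots. Write $d(i,j)$ for the treatment which design $d$ puts on plot $j$ of block $i$. *Circular* means that each block has two unobserved border plots, with $d(i,0)=d(i,k)$ and $d(i,k+1)=d(i,1)$. We therefore read $j$ modulo $k$, and sums over $j$ run from $1$ to $k$.

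The responses $Y_{i,j}$ are uncorrelated and have equal variances. The one-sided and two-sided models are

$$(\mathcal M1)\qquad \mathbb E(Y_{i,j})=\beta_i+\tau_{d(i,j)}+\lambda_{d(i,j-1)},$$

$$(\mathcal M2)\qquad \mathbb E(Y_{i,j})=\beta_i+\tau_{d(i,j)}+\lambda_{d(i,j-1)}+\rho_{d(i,j+1)},$$

with block effects $\beta$, direct effects $\tau$, and left- and right-neighbor effects $\lambda$ and $\rho$. We regard vectors in $\mathbb R^t$ as functions of the treatment and write both models as

$$\mathbb E(Y_{i,j})=\beta_i+\mu_{i,j},\qquad \mu_{i,j}=\sum_{h\in H}\theta_h\bigl(d(i,j+h)\bigr).$$

Here $H=\{-1,0\}$ or $H=\{-1,0,1\}$, and $\theta_0=\tau$, $\theta_{-1}=\lambda$, $\theta_1=\rho$. The vector of total effects is $\phi=\sum_{h\in H}\theta_h$.

Call an ordered pair $(u,v)$ of treatments *like* if $u=v$ and *unlike* otherwise.

DEFINITION 1. A design in $\Omega_{(t,b,k)}$ is a *circular neighbor-balanced design* (CNBD) if:

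1. no treatment occurs twice on the observed plots of a block, the treatments are equally replicated, and every two distinct treatments share the same number of blocks;
2. the pairs $(d(i,j),d(i,j+1))$ cover the unlike pairs equally often.

It is *neighbor-balanced at distances 1 and 2* (a CNBD2) if the pairs $(d(i,j-1),d(i,j+1))$ also cover the unlike pairs equally often.

For example, if $t\ge5$ is prime, the blocks $(s,2s,\dots,ts)$ modulo $t$, for $s=1,\dots,t-1$, form a CNBD2.

DEFINITION 2. A design has *no self neighbor* if $d(i,j+g)\ne d(i,j+h)$ for all $i$, all $j$ and all distinct $g,h\in H$.

This forbids equal treatments at distance 1 under $(\mathcal M1)$, and at distance 1 or 2 under $(\mathcal M2)$. A treatment may otherwise be repeated within a block, and replications may be unequal.

**3. Some standard tools.** Substituting $\theta_0=\phi-\sum_{h\ne0}\theta_h$ puts the model in the form $\mathbb E(Y)=T_d\phi+N_d\eta$. Here $T_d$ is the incidence matrix of the direct effects, and $\eta$ collects the block and neighbor effects. The information matrix for total effects is

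$$C_d=T_d'\,\mathrm{pr}^{\perp}_{(N_d)}\,T_d,$$

where $\mathrm{pr}^{\perp}_{(N_d)}$ is the orthogonal projector onto the orthogonal complement of the columns of $N_d$.

For $\theta=(\theta_h)_{h\in H}$, let $\bar\mu_i$ be the mean of the $\mu_{i,j}$ in block $i$, and put

$$S_d(\theta)=\sum_{i,j}(\mu_{i,j}-\bar\mu_i)^2 .$$

The following lemma only restates the definition of $C_d$. Its proof takes a few lines and is in the Appendix.

LEMMA 1. *For every design $d$ and every $x\in\mathbb R^t$,*

$$x'C_dx=\min\Bigl\{S_d(\theta):\sum_{h\in H}\theta_h=x\Bigr\}.$$

The matrix $C_d$ is nonnegative definite. Its row sums are zero, since $S_d(\theta)=0$ when every $\theta_h$ is constant. For a permutation $\pi$ of the treatments, let $\pi d$ be the relabelled design. Then $C_{\pi d}$ is $C_d$ with its rows and columns permuted. A matrix with zero row sums which is unchanged by all these permutations is a multiple of $Q_t=I_t-t^{-1}J_t$, where $J_t$ is the matrix of ones.

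DEFINITION 3 [Kiefer (1975)]. A design is *universally optimal* in a class if it minimizes $\Phi(C_d)$ over that class for every function $\Phi$, from nonnegative definite matrices with zero row sums to $(-\infty,+\infty]$, such that:

- (a) $\Phi$ is convex;
- (b) $\Phi(cC)$ is nonincreasing in the scalar $c\ge0$;
- (c) $\Phi$ is invariant under simultaneous permutations of rows and columns.

**4. Optimality for total effects.** In this section and the next, $d^*$ denotes a CNBD under $(\mathcal M1)$ and a CNBD2 under $(\mathcal M2)$. We write $\bar S_d$ and $\bar C_d$ for the averages of $S_{\pi d}$ and $C_{\pi d}$ over all $t!$ permutations $\pi$.

LEMMA 2. *If $d^*$ and $d$ are in $\Omega_{(t,b,k)}$ and $d$ has no self neighbor, then, for every $\theta$,*

$$\bar S_d(\theta)\le\bar S_{d^*}(\theta)=S_{d^*}(\theta).$$

THEOREM 3 [Bailey and Druilhet (2004), Theorem 6]. *Let $3\le k\le t$. For total effects under $(\mathcal M1)$, every CNBD in $\Omega_{(t,b,k)}$ is universally optimal among the designs in $\Omega_{(t,b,k)}$ with no self neighbor at distance 1.*

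THEOREM 4 [Bailey and Druilhet (2004), Theorem 7]. *Let $4\le k\le t$. For total effects under $(\mathcal M2)$, every CNBD2 in $\Omega_{(t,b,k)}$ is universally optimal among the designs in $\Omega_{(t,b,k)}$ with no self neighbor at distance 1 or 2.*

PROOF OF LEMMA 2. Circularity gives $\sum_j\mu_{i,j}=\sum_j\phi(d(i,j))$. So the identity $S_d(\theta)=\sum_{i,j}\mu_{i,j}^2-k^{-1}\sum_i(\sum_j\mu_{i,j})^2$ becomes, for any circular design,

$$S_d(\theta)=\sum_{g,h\in H}\sum_{i,j}\theta_g\bigl(d(i,j+g)\bigr)\,\theta_h\bigl(d(i,j+h)\bigr)-\frac1k\sum_{i,j,j'}\phi\bigl(d(i,j)\bigr)\,\phi\bigl(d(i,j')\bigr).\tag{1}$$

Each term is a function evaluated at a pair of treatments. A uniformly random permutation sends this pair to a uniformly random pair of the same kind, like or unlike. Thus $\bar S_d(\theta)$ is obtained from (1) by replacing each term by the mean of its function over all pairs of that kind.

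For $d^*$, this replacement leaves the value of (1) unchanged. Indeed, group the terms of the first sum by $(g,h)$, and those of the second according as $j=j'$ or $j\ne j'$. Within a group the function is fixed. By Definition 1, the group covers the like pairs equally often if $g=h$ or $j=j'$, and the unlike pairs equally often otherwise. Hence $\bar S_{d^*}=S_{d^*}$.

Now compare $\bar S_d(\theta)$ with $\bar S_{d^*}(\theta)$ term by term. The first sums agree, because in both designs the pair is like exactly when $g=h$. The second sums differ only where $d$ has a like pair and $d^*$ has an unlike one. There $d$ contributes the mean of $\phi(u)^2$, while $d^*$ contributes the mean of $\phi(u)\phi(v)$ over $u\ne v$. The former is at least the latter, since $2\phi(u)\phi(v)\le\phi(u)^2+\phi(v)^2$. These terms are subtracted, so $\bar S_d(\theta)\le\bar S_{d^*}(\theta)$. $\square$

PROOF OF THEOREMS 3 AND 4. Let $d$ have no self neighbor. Given $x$, choose $\theta$ attaining the minimum in Lemma 1 for $d^*$. Lemma 1 gives $x'C_{\pi d}x\le S_{\pi d}(\theta)$ for every $\pi$. Averaging and using Lemma 2, we obtain

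$$x'\bar C_dx\le\bar S_d(\theta)\le S_{d^*}(\theta)=x'C_{d^*}x.\tag{2}$$

The average $\bar C_d$ is invariant under permutations of the treatments. So is $C_{d^*}$, by Lemma 1, because $S_{d^*}$ equals the average $\bar S_{d^*}$. Therefore $\bar C_d=cQ_t$ and $C_{d^*}=c^*Q_t$, and (2) shows that $0\le c\le c^*$. Properties (b), (a) and (c), in that order, give

$$\Phi(C_{d^*})\le\Phi(\bar C_d)\le\frac1{t!}\sum_\pi\Phi(C_{\pi d})=\Phi(C_d).\qquad\square$$

**5. Information in neighbor-balanced designs.** The proof above did not need the value of $c^*$. For completeness we give it, recovering Lemmas 4 and 5 of Bailey and Druilhet (2004).

PROPOSITION 5. *Put $m=|H|$, so that $m=2$ under $(\mathcal M1)$ and $m=3$ under $(\mathcal M2)$. Then*

$$C_{d^*}=\frac{b(k-m)}{m(t-1)}\,Q_t .$$

The calculation is in the Appendix. It shows that the lower bounds on $k$ in Theorems 3 and 4 are exactly what makes the contrasts of total effects estimable in $d^*$.

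REMARK 1. The proofs apply unchanged to any set $H$ of residues modulo $k$ containing $0$. The design $d^*$ must satisfy the first condition of Definition 1, and the pairs $(d^*(i,j+g),d^*(i,j+h))$ must cover the unlike pairs equally often for all distinct $g,h\in H$. Taking $H=\{-\gamma,\dots,0\}$ gives residual effects which last for $\gamma$ periods; compare Ai, Ge and Chan (2007).

REMARK 2. Lemma 2 holds for all $\theta$, whichever effects are of interest. Changing the constraint in Lemma 1 to $\sum_hw_h\theta_h=x$ therefore shows that $d^*$ is universally optimal, in the same class, for every nonzero linear combination $\sum_hw_h\theta_h$. This includes direct and neighbor effects separately; compare Druilhet (1999).

REMARK 3. The restriction on the competing designs is used only to make the first sums in (1) agree after averaging. It cannot be dropped in general. For the efficiency of $d^*$ against designs with self neighbors, which we do not study here, see Section 5 of Bailey and Druilhet (2004).

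## APPENDIX

PROOF OF LEMMA 1. By the definition of $C_d$,

$$x'C_dx=\bigl\|\mathrm{pr}^{\perp}_{(N_d)}T_dx\bigr\|^2=\min_\eta\|T_dx+N_d\eta\|^2 .$$

As $\eta$ varies, $T_dx+N_d\eta$ runs through the vectors $(\beta_i+\mu_{i,j})$ with $\beta$ arbitrary and $\sum_h\theta_h=x$. For fixed $\theta$, the squared norm is least when $\beta_i=-\bar\mu_i$, and it then equals $S_{d^*}(\theta)$ for the design $d^*$ and, in general, $S_d(\theta)$. $\square$

PROOF OF PROPOSITION 5. It suffices to evaluate $x'C_{d^*}x$ when the entries of $x$ sum to zero. Adding a constant to $\theta_h$ does not change $S_{d^*}(\theta)$, so in Lemma 1 we may assume that the entries of each $\theta_h$ also sum to zero. For two such vectors $y$ and $z$, the sum of $y(u)z(v)$ is $y'z$ over the like pairs and $-y'z$ over the unlike pairs.

Put $\ell=bk/\{t(t-1)\}$. For $d^*$, each group in (1) with $g=h$ or $j=j'$ covers every like pair $\ell(t-1)$ times. Each group with $g\ne h$ covers every unlike pair $\ell$ times, and the group with $j\ne j'$ covers it $\ell(k-1)$ times. With $A=\sum_h\|\theta_h\|^2$, we have $\sum_{g\ne h}\theta_g'\theta_h=\|x\|^2-A$, and so

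$$S_{d^*}(\theta)=\ell(t-1)A-\ell\bigl(\|x\|^2-A\bigr)-\frac{\ell(t-k)}{k}\|x\|^2=\frac{bk}{t-1}\Bigl(A-\frac{\|x\|^2}{k}\Bigr).$$

By the Cauchy–Schwarz inequality, $A\ge\|x\|^2/m$, with equality when every $\theta_h$ is $x/m$. Lemma 1 now gives the result. $\square$

## REFERENCES

AI, M.-Y., GE, G.-N. and CHAN, L.-Y. (2007). Circular neighbor-balanced designs universally optimal for total effects. *Sci. China Ser. A* **50** 821–828.

AZAÏS, J.-M., BAILEY, R. A. and MONOD, H. (1993). A catalogue of efficient neighbour-designs with border plots. *Biometrics* **49** 1252–1261.

BAILEY, R. A. and DRUILHET, P. (2004). Optimality of neighbor-balanced designs for total effects. *Ann. Statist.* **32** 1650–1661.

BAILEY, R. A. and DRUILHET, P. (2014). Optimal cross-over designs for full interaction models. *Ann. Statist.* **42** 2282–2300.

DRUILHET, P. (1999). Optimality of neighbour balanced designs. *J. Statist. Plann. Inference* **81** 141–152.

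DRUILHET, P. and TINSSON, W. (2012). Efficient circular neighbour designs for spatial interference model. *J. Statist. Plann. Inference* **142** 1161–1169.

GAFFKE, N. (1987). Further characterizations of design optimality and admissibility for partial parameter estimation in linear regression. *Ann. Statist.* **15** 942–957.

KIEFER, J. (1975). Construction and optimality of generalized Youden designs. In *A Survey of Statistical Design and Linear Models* (J. N. Srivastava, ed.) 333–353. North-Holland, Amsterdam.

KONG, X., YUAN, M. and ZHENG, W. (2021). Approximate and exact designs for total effects. *Ann. Statist.* **49** 1594–1625.

KONG, X., ZHANG, X. and ZHENG, W. (2022). Circular designs for total effects under interference models. Preprint, arXiv:2206.00521.

KUSHNER, H. B. (1997). Optimal repeated measurements designs: The linear optimality equations. *Ann. Statist.* **25** 2328–2344.

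PUKELSHEIM, F. (1993). *Optimal Design of Experiments*. Wiley, New York.

SHAH, K. R., BOSE, M. and RAGHAVARAO, D. (2005). Universal optimality of Patterson's crossover designs. *Ann. Statist.* **33** 2854–2872.
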